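\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cH}{\mathcal H}
\newcommand{\sB}{\mathsf B}
\newcommand{\tcov}{t_{\mathrm{cov}}}
\newcommand{\taucov}{\tau_{\mathrm{cov}}}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}
\title{Cover times of sparse random digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 05C81; Secondary 60J80, 60F10, 05C80}
\maketitle

\begin{quotation}
\noindent\textsc{Abstract.} We determine the cover time of simple random
walk on the directed configuration model with bounded degrees and
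out-degrees at least two. If all in-degrees are at least two, we find its
limit law, and its mean is asymptotic to $n(\log n)^{1/\beta}$ times a
multiplicatively periodic function of $\log n$. Otherwise it has exact order
$n^{1+1/\alpha}$ and does not concentrate. This closes the gap between the
bounds of Caputo and Quattropani and removes the factor $n^{o(1)}$ from the
estimate of Cai and Perarnau. The exponents $\alpha$ and $\beta$ are the
Schr\"oder and B\"ottcher constants of a weighted branching process.

{\small\tableofcontents}
\end{quotation}

\section{Introduction and results}

\subsection{Motivation}

Let $G$ be the \emph{directed configuration model} on $n$ vertices. Vertex
$x$ carries $d_x^-$ heads and $d_x^+$ tails, both totals equal $M$, and a
uniformly random matching of tails to heads produces the edges. We call
$(d_x^-,d_x^+)$ the \emph{type} of $x$. Throughout, the types lie in a fixed
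finite set $\mathcal C\subset\{0,1,\dots\}\times\{2,3,\dots\}$, and for some
$\kappa>0$ the number $n_{jk}$ of vertices of type $(j,k)$ satisfies
\begin{equation}\label{types}
n_{jk}/n=\rho_{jk}+O(n^{-\kappa}),\qquad \rho_{jk}>0,\quad (j,k)\in\mathcal C.
\end{equation}
Let $\mu$ be the smallest in-degree and $\Delta$ the largest in- or
out-degree.

Simple random walk $(X_t)$ leaves each vertex through a uniformly chosen
tail. We write $\bP$ for the law of $G$ and $P_x$ for the law of the walk on
a given $G$. With high probability (whp), that is, with $\bP$-probability
tending to one, there is a unique stationary distribution $\pi$. Moreover,
for some constant $C$,
\begin{equation}\label{mix}
\max_x\big\|P_x(X_{\lceil C\log n\rceil}\in\cdot\,)-\pi\big\|_{\mathrm{TV}}
\longrightarrow0\quad\text{in probability}.
\end{equation}
This follows from the cutoff theorems of Bordenave, Caputo and Salez
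\cite{BCS} for $\mu\ge2$, and of Cai, Caputo, Perarnau and Quattropani
\cite{CCPQ} in general. It is the only result on $G$ that we quote without
proof.

Let $\taucov$ be the first time by which the walk has visited the whole
support of $\pi$, and put
\[
\tcov:=\max_xE_x\taucov,\qquad \pi_{\min}:=\min\{\pi(y):\pi(y)>0\}.
\]
On a digraph there is no formula for $\pi$ in terms of the degrees, and this
makes both quantities hard to find. Cooper and Frieze \cite{CF} obtained the
cover time of binomial random digraphs above the connectivity threshold,
where the degrees grow. For bounded degrees and $\mu\ge2$, Caputo and
Quattropani \cite{CQ} proved that whp
\begin{equation}\label{CQ}
c\,n(\log n)^{\gamma_1}\le\tcov\le C\,n(\log n)^{\gamma_0},\qquad
\gamma_1=\max_{\mathcal C}\frac{\log k}{\log j},\quad
\gamma_0=\frac{\log\max_{\mathcal C}k}{\log\mu},
\end{equation}
with corresponding bounds on $\pi_{\min}$. The two exponents agree only if a
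single type combines the smallest in-degree with the largest out-degree.
They found the leading constant in the Eulerian case $d^-_x\equiv d^+_x$.
For $\mu\le1$, Cai and Perarnau \cite{CP} showed that $\tcov$ and
$1/\pi_{\min}$ are $n^{1+C+o(1)}$ with an explicit $C>0$; see also
\cite{ABP} for $\pi_{\min}$ in random $r$-out digraphs. As far as we know,
the order of $\tcov$ for a general degree law has remained open in both
regimes.

The \emph{aim of this paper} is to find that order for every law $\rho$,
and to give the limit law of $\taucov$ whenever it concentrates.

We start from an idea of Fleischmann and Wachtel \cite{FW}. They consider
large deviations of an average of $Z_n$ independent variables, where $Z$ is a
supercritical Galton--Watson process. Given the population size, the
probability in question is exponentially small in that size. Averaging
yields a Laplace transform, which is governed by the \emph{lower} deviations
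of the population. It decays like a power in the Schr\"oder case and like a
stretched exponential in the B\"ottcher case. In our problem the rare event
is that a vertex is missed by the walk, and the population is the weighted
in-neighbourhood of that vertex.

\subsection{Lower deviations of the limiting flow}

A uniformly chosen tail belongs to a vertex whose type has asymptotically the
law $\hat\rho_{jk}:=k\rho_{jk}/\sum k'\rho_{j'k'}$. Consider the equation
\begin{equation}\label{rde}
W\overset{\mathcal L}{=}(W_1+\dots+W_j)/k,
\end{equation}
where $(j,k)$ has law $\hat\rho$ and the $W_i$ are independent copies of $W$,
independent of $(j,k)$. We have $\sum\hat\rho_{jk}\,j/k=1$ and
$\sum\hat\rho_{jk}\,j/k^2\le1/2$. Hence the associated martingale is bounded
in $L^2$, and its limit $W$ solves \eqref{rde} with $\bE W=1$ and
$\bE W^2<\infty$. This variable describes $M$ times the stationary flow
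through a typical edge \cite{BCS}. Put
\[
\varphi(u):=\bE e^{-uW},\qquad \psi(u):=\sum_{\mathcal C}\rho_{jk}\,\varphi(u)^j,
\qquad f(s):=\sum_{\mathcal C}\hat\rho_{jk}\,s^j.
\]
Since $f'(1)\ge2$, the function $f$ has a unique fixed point $q$ in $[0,1)$.
It satisfies $f'(q)<1$, and $\bP(W=0)=q$.

\begin{definition}[\textbf{The two cases}]
We speak of the \emph{Schr\"oder case} if $\mu\le1$, and then define
$\alpha\in(0,\infty)$ by
\begin{equation}\label{alpha}
\sum_{(j,k)\in\mathcal C,\ j\ge1}\hat\rho_{jk}\,j\,q^{j-1}k^{\alpha}=1
\qquad(0^0:=1).
\end{equation}
We speak of the \emph{B\"ottcher case} if $\mu\ge2$, and then put
$\beta:=\min_{\mathcal C}\log j/\log k\in(0,1]$.\hfill$\Diamond$
\end{definition}

For constant out-degree these are the classical constants used in \cite{FW}.
The next two statements are of a familiar kind \cite{BB,Liu}, and we prove
them in Subsection~\ref{SS.tree}.

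\begin{proposition}[\textbf{Power decay}]\label{P.S}
If $\mu=1$, then $\psi(u)\le\varphi(u)\le Cu^{-\alpha}$ for all $u>0$.
\end{proposition}

\begin{proposition}[\textbf{Stretched exponential decay}]\label{P.B}
Let $\mu\ge2$, and let $(j_*,k_*)\in\mathcal C$ satisfy $j_*=k_*^\beta$. The limit
\[
\sB(u):=-\lim_{r\uparrow\infty}j_*^{-r}\log\varphi(k_*^ru),\qquad u>0,
\]
exists. It is positive, concave and strictly increasing, and
$\sB(k_*u)=j_*\sB(u)$. Moreover $-\log\psi(u)\sim\mu\sB(u)$ as
$u\uparrow\infty$.
\end{proposition}

The role of these estimates is as follows. A vertex of in-degree $j$ has
stationary mass close to $(W_1+\dots+W_j)/M$. Given that this sum equals $v$,
the vertex should be missed up to time $t$ with probability about
$e^{-tv/M}$. For $\mu\ge1$, the mean number of missed vertices should
therefore be close to
\begin{equation}\label{total}
n\sum_{\mathcal C}\rho_{jk}\int_0^\infty e^{-tv/M}\,
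\bP(W_1+\dots+W_j\in\mathrm dv)=n\,\psi(t/M).
\end{equation}
Most of our work goes into justifying this for the rare vertices that
dominate \eqref{total}.

\subsection{Cover time in the Schr\"oder case}

\begin{theorem}[\textbf{Exact order}]\label{T.S}
Let $\mu\le1$, and let $\zeta_n$ denote either $n^{-1-1/\alpha}\,\tcov$ or
$n^{-1-1/\alpha}/\pi_{\min}$. Then
\begin{equation}\label{S1}
\lim_{z\downarrow0}\ \limsup_{n\uparrow\infty}\bP(\zeta_n\le z)=0,
\end{equation}
and there are constants $c,C>0$ such that for all $z\ge1$,
\begin{equation}\label{S2}
cz^{-\alpha}\le\liminf_{n\uparrow\infty}\bP(\zeta_n>z)
\le\limsup_{n\uparrow\infty}\bP(\zeta_n>z)\le Cz^{-\alpha}.
\end{equation}
\end{theorem}

So the constant in \cite{CP} equals $1/\alpha$, and there is no logarithmic
or other correction to the power of $n$. The lower bound in \eqref{S2} shows
that no law of large numbers holds. The reason is that a bounded number of
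long unbranched paths decide the cover time.

\subsection{Cover time in the B\"ottcher case}

\begin{theorem}[\textbf{Limit law and sharp asymptotics}]\label{T.B}
Let $\mu\ge2$. Then whp $\pi$ has full support, and the following hold.
\begin{enumerate}
\item[(a)] In probability,
\[
\sup_{t\ge0}\Big|P_\pi(\taucov\le t)-\exp\big(-n\,\psi(t/M)\big)\Big|
\longrightarrow0.
\]
\item[(b)] In probability,
\[
\frac{\tcov}{M\,\sB^{-1}(\mu^{-1}\log n)}\longrightarrow1.
\]
In particular, whp $\tcov$ is of order $n(\log n)^{1/\beta}$.
\item[(c)] There are constants $c,C>0$ such that whp
\[
c\,(\log n)^{1-1/\beta}\le n\,\pi_{\min}\le C\,(\log n)^{1-1/\beta}.
\]
\end{enumerate}
\end{theorem}

Part (a) says that $-\log(n\psi(\taucov/M))$ is asymptotically standard
Gumbel. In (b), the function $v^{-1/\beta}\sB^{-1}(v)$ is continuous,
positive and invariant under $v\mapsto j_*v$. Since $1/\beta=\gamma_1$, the
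lower exponent in \eqref{CQ} is always the true one. For example, let half of
the vertices have type $(2,3)$ and half have type $(5,4)$. Then \eqref{CQ}
places the exponent in $[\log_23,\,2]$, and it equals $\log_23$.

\begin{remark}[\textbf{Scope}]
We do not treat out-degree one, unbounded degrees, or types carried by only
$o(n)$ vertices (which \cite{CQ} allows). In the Schr\"oder case we do not
identify a limit law.\hfill$\Diamond$
\end{remark}

\section{Auxiliary results}

In this section $\mu\ge1$, so that $q=0$ and $W>0$ a.s. In-degree zero is
reduced to this situation in Subsection~\ref{SS.S}. Constants $c,C>0$ may
change from line to line, and $n$ is large. We fix
\begin{gather*}
\delta:=(\log n)^{-2},\qquad T:=\lceil(\log n)^3\rceil,\qquad
L:=\lceil T/\delta\rceil,\\
b:=(\log n)^8,\qquad K:=\lceil(\log n)^{30}\rceil,\qquad
\varepsilon:=e^{-(\log n)^{3/2}}.
\end{gather*}
By \eqref{mix} and submultiplicativity, whp
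\begin{equation}\label{mixT}
\max_x\|P_x(X_T\in\cdot\,)-\pi\|_{\mathrm{TV}}\le\varepsilon.
\end{equation}

\subsection{The branching process on its own}\label{SS.tree}

Equation \eqref{rde} reads
\begin{equation}\label{fe}
\varphi(u)=\sum_{\mathcal C}\hat\rho_{jk}\,\varphi(u/k)^j.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{P.S}]
Put $a_k:=\hat\rho_{1k}$, so that $\sum a_kk^\alpha=1$. By \eqref{fe},
\[
\varphi(u)\le\sum_ka_k\,\varphi(u/k)+\varphi(u/\Delta)^2.
\]
Let $\alpha':=3\alpha/4$, and choose $\eta>0$ with
$\sum a_kk^{\alpha'}+\eta\Delta^{\alpha'}\le1$. For large $u$ the last term
is at most $\eta\varphi(u/\Delta)$. Since all $k\ge2$, induction over dyadic
intervals gives $\varphi(u)\le Cu^{-\alpha'}$. Hence $g(u):=u^\alpha\varphi(u)$
satisfies
\[
g(u)\le\sum_ka_kk^\alpha g(u/k)+Cu^{-\alpha/2}.
\]
The supremum of $g$ over $(0,2^{i+1}]$ thus exceeds the one over $(0,2^i]$
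by at most $C2^{-i\alpha/2}$. So $g$ is bounded.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.B}]
The function $\Lambda:=-\log\varphi$ is concave and increasing. With
$c_0:=-\log\hat\rho_{j_*k_*}$, equation \eqref{fe} gives
\[
\min_{\mathcal C}j\Lambda(u/k)\le\Lambda(u)\le j_*\Lambda(u/k_*)+c_0.
\]
As $j\ge k^\beta$ on $\mathcal C$, the left inequality extends the bound
$\Lambda(u)\ge cu^\beta$ from $[1,\Delta]$ to $[1,\infty)$. As $j_*\ge2$, the
right inequality shows that $j_*^{-r}(\Lambda(k_*^ru)+c_0)$ is nonincreasing
in $r$.

The limit $\sB$ is therefore concave, nondecreasing and at least $cu^\beta$.
It follows that it is continuous and strictly increasing. The relation
$\sB(k_*u)=j_*\sB(u)$ is immediate. By Dini's theorem the convergence is
uniform on $[1,k_*]$, so $\Lambda\sim\sB$ at infinity. Finally,
$-\log\psi=\mu\Lambda+O(1)$.
\end{proof}

The ratio $\sB(au)/\sB(u)$ is continuous and multiplicatively periodic in
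$u$. Hence
\begin{equation}\label{ratio}
\inf_u\frac{\sB(au)}{\sB(u)}>0\ \text{ for }a>0,\qquad
\inf_u\frac{\sB(au)}{\sB(u)}>1\ \text{ for }a>1.
\end{equation}

\subsection{Interplay between in-neighbourhoods and stationary mass}

Comparisons of $\pi(y)$ with a weighted in-neighbourhood of $y$ go back to
\cite{BCS,CQ,CP}. For Theorem~\ref{T.B}(a) we need one with relative error
$o(1/\log n)$, whose lower half holds for all $y$ at once.

We \emph{explore} from a vertex $y$ as follows. Initially only $y$ is
\emph{seen}, and its heads are \emph{active} with weight $1$. In one step we
take an active head $z$ of largest weight $w_z$, breaking ties by order of
activation. We deactivate it and reveal the tail matched to it. Let $x$ own
this tail. If $x$ is new, it becomes seen and its heads become active, in a
fixed order, with weight $w_z/d_x^+$. Otherwise the step is a
\emph{collision}. We stop when at least $K$ heads are active, when none is
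active, or after $K^2$ steps. In the first case the exploration is
\emph{complete}. We call $y$ \emph{regular} if its exploration is complete
and has no collision.

Let $\cH$ denote the revealed data, $V$ the set of seen vertices, and
$\partial$ the final set of active heads. Put
$w=w(y):=\sum_{z\in\partial}w_z$. Because the heaviest head is always taken,
any two active weights differ by a factor at most $\Delta$. So a complete
exploration satisfies
\begin{equation}\label{spread}
\sum_{z\in\partial}w_z^2\le\Delta w^2/K,\qquad 0<w\le K+\Delta.
\end{equation}
For a head $z$ matched to a tail of $x$, put $\pi(z):=\pi(x)/d_x^+$.
Applying stationarity at each step gives
\begin{equation}\label{flow}
\pi(y)\ge\sum_{z\in\partial}w_z\pi(z),\quad
\text{with equality if there is no collision.}
\end{equation}

Given the past, a step is a collision with probability $O(K^2/n)$. With
probability at least $c$ it reveals a new vertex of in-degree at least two,
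and so increases the number of active heads. Only a collision decreases that
number, and then by one. Hence
\begin{equation}\label{rare}
\bP(\text{two collisions, or an incomplete stop after $K^2$ steps})=O(K^8/n^2).
\end{equation}

The \emph{tree exploration} is the same procedure, except that the first
type has law $\rho$ and each step produces a new vertex with an independent
type of law $\hat\rho$. It is incomplete with probability $O(n^{-3})$. Let
$y$ be uniformly chosen. By \eqref{types}, each collision-free sequence of at
most $K^2+1$ types has in $G$ its tree probability times $1+o(1)$, uniformly.
This comparison also applies to the continuation of an exploration, and to
two explorations with disjoint sets of seen vertices.

Let $\Sigma_0(u)$ be the sum of $e^{-uw(y)}$ over regular $y$. Let
$\Sigma_1(u)$ be the same sum over those $y$ whose exploration is complete
with exactly one collision.

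\begin{lemma}[\textbf{Averaging over the neighbourhood}]\label{L.av}
Uniformly in $u\ge0$,
\[
\bE\Sigma_0(u)=(1+o(1))\,n\psi(u)+O(n^{-2}),\qquad
\bE\Sigma_1(u)\le CK^4\psi(u)^{1/\Delta}.
\]
\end{lemma}

\begin{proof}
In the tree exploration, the product of $\varphi(uw_z)$ over the active heads
is a martingale by \eqref{fe}. Its final value $\Pi(u)$ thus has mean
$\psi(u)$. We have $e^{-a}\le\varphi(a)\le e^{-a+Ca^2}$ for $a\ge0$. On
completion, \eqref{spread} therefore gives $\Pi(u)=(1+o(1))e^{-uw}$ if
$uw\le3\log n$. If $uw>3\log n$, monotonicity in $u$ gives
$e^{-uw}\le\Pi(u)\le2n^{-3}$. The first claim follows by comparison with $G$.

For the second claim, fix the step $s\le K^2$ of the collision. Modify the
tree exploration so that step $s$ merely discards the current head. Each
sequence of types with this one collision has in $G$ at most $CK^2/n$ times
its modified tree probability.

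Let $v$ be the first vertex of the tree with in-degree $j\ge2$, possibly the
root, and let $\omega$ be the weight of its heads. By \eqref{fe},
$\bE\varphi(u\omega)^j=\psi(u)$. Since $j\le\Delta$, Jensen's inequality gives
$\bE\varphi(u\omega)\le\psi(u)^{1/\Delta}$.

Completion requires that $v$ is seen before step $s$. On that event, for
$i=1,2$, let $\Pi_i$ be the final product of $\varphi(uw_z)$ over the active
or discarded heads that equal or descend from the $i$th head of $v$. Given
the history up to the discovery of $v$, each $\Pi_i$ has mean
$\varphi(u\omega)$. One of the two products does not contain the discarded
head, so $e^{-uw}\le\Pi_1+\Pi_2$. Summing over $s$ and $y$ finishes the proof.
\end{proof}

Let $Q$ be the law of the walk on $G$ started from a uniform vertex. As in
\cite{BCS,CCPQ}, we compute $\bP$-averages of $Q$-probabilities by revealing
the matching along the walk: when the walk picks an unmatched tail, that tail
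is matched to a uniform unmatched head. We then say that the walk
\emph{creates} an edge.

\begin{lemma}[\textbf{No heavy vertices}]\label{L.max}
Put $h_s(x):=Q(X_0,\dots,X_s\notin V,\ X_s=x)$. Then
\[
\bP\big(h_s(x)>b/n\text{ for some $x$ and some }s\le T\,\big|\,\cH\big)\le n^{-5}.
\]
The same holds without conditioning, with $V=\emptyset$.
\end{lemma}

\begin{proof}
Run $r:=\lceil\log n\rceil$ independent walks of length $s$, one after
another. For a given walk, let $U$ consist of $x$ and the vertices of the
earlier walks. To end at $x$ while avoiding $V$, the walk must start in $U$
or create an edge into $U$. Given the past, this has probability at most
$CrT^2/n$. So $\bE[h_s(x)^r\mid\cH]\le(CrT^2/n)^r$. Markov's inequality bounds
the probability of $h_s(x)>b/n$ by $(C/\log n)^r$, and a union bound applies.
\end{proof}

Let $F(z)$ be the $Q$-probability that step $T+1$ arrives through the head
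$z$, and put
\[
\Phi(y):=M\sum_{z\in\partial}w_zF(z).
\]

\begin{lemma}[\textbf{Flow through the active heads}]\label{L.flow}
If the exploration from $y$ is complete, then
\[
\bE[\Phi(y)\mid\cH]\le(1+\delta)w,\qquad
\bP\big(\Phi(y)<(1-\delta)w\,\big|\,\cH\big)\le n^{-3}.
\]
\end{lemma}

\begin{proof}
Everything below is conditional on $\cH$.

\emph{The mean.} Suppose that step $T+1$ arrives through $z\in\partial$. The
edge into $z$ was created at some step $s\le T+1$. Given the past, this has
probability at most $1/(M-K^2-T)$. If $s\le T$, one of two further events
must occur. Either the walk visited $V$ before time $s$, which has
probability $O(TK^2/n)$. Or $U:=\{X_0,\dots,X_{s-1}\}$ is disjoint from $V$.
In that case $X_s\notin U$, and all revealed edges into $U$ start in $U$. To
return to $X_{s-1}$, the walk must then create an edge into $U$, which has
probability $O(T^2/n)$. Hence $\bE F(z)\le(1+O(T^2K^2/n))/M$.

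\emph{The lower tail.} We embed $\partial$ in a much larger set of heads, so
that its partners become a random sample. Fix a set $S_0$ of
$\lfloor n^{2/3}\rfloor$ heads of vertices outside $V$, and let
$S:=S_0\cup\partial$. Write $\sigma(z)$ for the tail matched to $z$. For a
tail $e$, let $g(e)$ be the $Q$-probability that
\begin{itemize}
\item $X_0,\dots,X_T\notin V$,
\item the first $T$ steps use no head of $S_0$, and
\item step $T+1$ uses $e$.
\end{itemize}
Put $\Xi:=\sum_{z\in S}g(\sigma(z))$. Both $g$ and $\Xi$ are determined by
the partners of the heads outside $S$, and $F(z)\ge g(\sigma(z))$.

With averaged probability $1-O(Tn^{-1/3})$, the walk visits $T+1$ distinct
vertices outside $V$ without using $S_0$. Its next step then creates an edge,
which ends in $S$ with probability at least $|S|/M$. Thus
$\bE\Xi\ge(1-\delta/4)|S|/M$.

Let $\mathcal A$ be the set of matchings extending $\cH$ for which
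$h_s(x)\le b/n$ for all $x$ and all $s\le T$. Suppose that two matchings in
$\mathcal A$ differ at $d$ tails. A path that uses none of these tails
contributes equally to both values of $\Xi$. The other paths contribute at
most $d(T+1)b/n$ to each value. So $\Xi$ is $(T+1)b/n$-Lipschitz on
$\mathcal A$ for the Hamming distance. Extend it from $\mathcal A$ to a
$[0,1]$-valued function $\tilde\Xi$ with the same Lipschitz constant. By
Lemma~\ref{L.max}, $\bP(\tilde\Xi\ne\Xi)\le n^{-5}$.

Expose the matching one tail at a time. The martingale differences of
$\tilde\Xi$ are at most $2(T+1)b/n$, so Azuma's inequality gives
\[
\bP\big(\tilde\Xi\le\bE\tilde\Xi-n^{-2/5}\big)\le\exp\big(-c\,n^{1/5}/(Tb)^2\big).
\]
Since $n^{-2/5}=o(\delta|S|/M)$, with probability $1-O(n^{-5})$ we have
\begin{equation}\label{sample}
0\le Mg\le\Delta b,\qquad
\frac1{|S|}\sum_{z\in S}Mg(\sigma(z))\ge1-\frac\delta2.
\end{equation}

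Now condition on the partners of all heads outside $S$, and assume
\eqref{sample}. The tails $\sigma(z)$, $z\in\partial$, form a sample without
replacement from the set $\sigma(S)$. As $|\partial|^2=o(|S|)$, every event has
at most twice the probability it has under sampling with replacement. By
Hoeffding's inequality and \eqref{spread},
\[
\sum_{z\in\partial}w_z\,Mg(\sigma(z))\ge(1-\delta)w
\]
fails with probability at most $2\exp(-c\,\delta^2K/b^2)=o(n^{-5})$.
\end{proof}

Put
\[
\Sigma(u):=\sum_{y:\,\pi(y)>0}e^{-uM\pi(y)}.
\]

\begin{corollary}[\textbf{Stationary mass}]\label{C.pi}
Whp the following hold simultaneously.
\begin{enumerate}
\item[(a)] $\pi(x)\le2b/n$ for all $x$.
\item[(b)] If the exploration from $y$ is complete, then
$M\pi(y)\ge(1-2\delta)w(y)>0$. If $y$ is regular, then also
$M\pi(y)\le\Phi(y)+\sqrt\varepsilon$.
\item[(c)] For all $u\ge0$,
$\ \Sigma(u)\le\Sigma_0((1-2\delta)u)+\Sigma_1((1-2\delta)u)$.
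\item[(d)] If $\mu\ge2$, then $\pi$ has full support.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Lemma~\ref{L.max} and \eqref{mixT}. The latter also
gives $|F(z)-\pi(z)|\le\varepsilon$ for every head $z$. So (b) follows from
\eqref{spread}, \eqref{flow}, Lemma~\ref{L.flow} and a union bound over $y$.

By \eqref{rare}, whp every exploration has at most one collision, and is
either complete or ends with no active head. In the second case no edge
enters $V$ from outside. If $\pi(y)>0$, the whole support of $\pi$ leads to
$y$ and hence lies in $V$, contradicting (a). This proves (c). If $\mu\ge2$,
a single collision cannot remove all active heads, and (d) follows.
\end{proof}

\subsection{Missing a given set}

For a set $A$ of vertices, let $\tau_A$ and $\tau_A^+$ be the first times
$t\ge0$ and $t\ge1$, respectively, with $X_t\in A$. Put
\[
\capa(A):=\sum_{y\in A}\pi(y)\,P_y(\tau_A^+>L).
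\]
The next lemma is an elementary variant of the first visit time lemma of
Cooper and Frieze; see \cite{CF}.

\begin{lemma}[\textbf{Exponential bounds}]\label{L.hit}
Fix $r$, and assume \eqref{mixT} and Corollary~\ref{C.pi}(a). Uniformly in
$|A|\le r$ and in integers $t\le n^r$,
\begin{align}
\max_xP_x(\tau_A>t)&\le(1+o(1))\,e^{-(1-\delta)\,t\capa(A)},\label{up}\\
P_\pi(\tau_A>t)&\ge(1-o(1))\,e^{-(1+2\delta)\,t\,\pi(A)}.\label{low}
\end{align}
\end{lemma}

\begin{proof}
Decomposing at the last visit shows that the stationary walk meets $A$ during
$L$ consecutive times with probability at least $L\capa(A)$. From any
starting point, the walk therefore meets $A$ within $T+L$ steps with
probability at least $L\capa(A)-\varepsilon$. Apply this to
$\lfloor t/(T+L)\rfloor$ successive blocks. Since $t\varepsilon\to0$ and
$L\capa(A)\to0$, we get \eqref{up}.

Let $g_s:=P_\pi(\tau_A>s)$, with $g_s=1$ for $s<0$, and let
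$a:=\pi(A)+\varepsilon$. The Markov property at time $s-T$, or stationarity
if $s<T$, gives $g_{s-1}-g_s\le a\,g_{s-T}$. We claim that
$g_s\ge(1-(1+\delta)a)g_{s-1}$ for all $s$. If this holds at all earlier
times, then $g_{s-T}\le(1+\delta)g_{s-1}$, because $Ta=o(\delta)$. So it
holds at time $s$ too, and \eqref{low} follows.
\end{proof}

Let $\ell:=\lceil C_0\log\log n\rceil$ with a large constant $C_0$, so that in
particular $2L2^{-\ell}\le\delta$. Distances, balls and cycles refer to the
undirected multigraph unless we say otherwise. A ball of radius $2\ell$ has
at most $D:=(2\Delta)^{2\ell+1}=(\log n)^{O(1)}$ vertices.

Reveal the ball of radius $\ell$ around a vertex edge by edge. It contains a
cycle with probability $(\log n)^{O(1)}/n$, and more than one with
probability $(\log n)^{O(1)}/n^2$. Let $Y$ be the set of vertices whose ball
of radius $\ell$ is a tree. Then whp
\begin{equation}\label{cycles}
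|Y^c|\le(\log n)^{C},\quad\text{and no ball of radius $\ell$ contains two cycles.}
\end{equation}

\begin{lemma}[\textbf{Capacities}]\label{L.cap}
Assume \eqref{cycles}, and let $A\subset Y$ have at most $r$ elements.
\begin{enumerate}
\item[(a)] $\capa(\{y\})\ge(\tfrac12-\delta)\pi(y)$ for every vertex $y$.
\item[(b)] If all distances within $A$ exceed $\ell$, then
$\capa(A)\ge(1-r\delta)\pi(A)$.
\item[(c)] If all distances within $A$ exceed $\ell$, except possibly that
between two distinct elements $y,y'$, then
\[
\capa(A)\ge(1-2r\delta)\Big(\pi(A\setminus\{y,y'\})
+\tfrac32\min\{\pi(y),\pi(y')\}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In a connected graph with at most one cycle, at most two directed walks of a
given length join two given vertices. Indeed, if the cycle is directed, the
length determines the walk. Otherwise every directed walk is self-avoiding.
All out-degrees are at least two, so $P_x(X_s=y)\le2\cdot2^{-\ell}$ for all
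$x,y$ and $s=\ell$, and hence for all $s\ge\ell$. A given vertex is thus
visited during $[\ell,L]$ with probability at most $\delta$.

It remains to consider times before $\ell$. A return to $y$ requires
following the only cycle near $y$. This has probability at most $1/2$, and it
is impossible for $y\in Y$. For distinct $y,y'\in Y$, a passage from one to
the other requires distance less than $\ell$. It is then possible in at most
one direction and along a single path, so it has probability at most $1/2$.
The three bounds follow.
\end{proof}

We shall also use that, by the Markov property,
\begin{equation}\label{restart}
\tcov\le t\big/\big(1-\max_xP_x(\taucov>t)\big)\qquad\text{for integers }t\ge1.
\end{equation}

\section{Proof of the main results}

\subsection{Proof of Theorem~\ref{T.S}}\label{SS.S}

In Steps 1 and 2 we assume $\mu=1$.

\emph{Step 1: the upper bound in \eqref{S2}.} Let $u:=zn^{1/\alpha}$ with $z$
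fixed. Proposition~\ref{P.S}, Lemma~\ref{L.av} and Corollary~\ref{C.pi}(c)
give
\[
\bP\big(\Sigma(u)>1/4\big)\le Cz^{-\alpha}+o(1).
\]
If $\Sigma(u)\le1/4$, then $M\pi_{\min}\ge1/u$. Moreover, for
$t:=\lceil3Mu\rceil$, the bound \eqref{up} and Lemma~\ref{L.cap}(a) yield
$\max_xP_x(\taucov>t)\le2\Sigma(u)\le1/2$. Then $\tcov\le2t$ by
\eqref{restart}. This proves the upper bound for both choices of $\zeta_n$.

\emph{Step 2: the lower bounds.} Since $P_\pi(\tau_y\le t)\le(t+1)\pi(y)$, we
have $\tcov\ge1/(4\pi_{\min})-1$. So it suffices to find a vertex of small
positive mass. Fix $\theta>0$ and put $x:=(\theta/n)^{1/\alpha}$.

A \emph{chain} is a directed path $v_0\to v_1\to\dots\to v_r$, with its edges
specified, such that $d^-_{v_0}\ge2$, the vertices $v_1,\dots,v_r$ have
in-degree one, and their out-degrees satisfy
\begin{equation}\label{cross}
k_1\cdots k_{r-1}<1/x\le k_1\cdots k_r.
\end{equation}
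In particular $r=O(\log n)$. Let $N$ be the number of chains. With
$a_k=\hat\rho_{1k}$, let $H(x)$ be the sum of $a_{k_1}\cdots a_{k_r}$ over all
sequences satisfying \eqref{cross}. The numbers $a_kk^\alpha$ form a
probability distribution, and \eqref{cross} is a stopping rule. Therefore
\[
(x/\Delta)^\alpha\le H(x)\le x^\alpha,\qquad 0<x<1.
\]
Let $M_2\ge cn$ be the number of tails at vertices of in-degree at least two.
By \eqref{types}, the mean number of chains with given out-degrees is
$(1+o(1))M_2\,a_{k_1}\cdots a_{k_r}/k_r$. Hence $c\theta\le\bE N\le C\theta$.

Pairs of chains with no common vertex of in-degree one contribute at most
$(1+o(1))(\bE N)^2$ to $\bE N^2$. Two distinct chains that do share such a
vertex agree up to some $v_i$ with $1\le i<r$, and are disjoint afterwards.
This is because such vertices have a unique incoming edge. Given the first
chain and $i$, the mean number of possible second chains is at most
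\[
2\Delta H(xk_1\cdots k_i)\le2\Delta\,2^{-\alpha(r-1-i)}.
\]
The sum over $i$ is bounded, so $\bE N^2\le(1+o(1))(\bE N)^2+C\,\bE N$. By
the Cauchy--Schwarz inequality,
\[
\bP(N>0)\ge\frac{\theta}{\theta+C}-o(1).
\]

A chain ending in $y=v_r$ is exactly what the first $r$ steps of the
exploration from $y$ reveal. At that moment the total active weight is at
most $\Delta^2x$. Given these steps, $y$ is regular with probability
$1-o(1)$. In the tree exploration the total active weight is a martingale.
By comparison with the tree and Lemma~\ref{L.flow}, the conditional mean of
$\Phi(y)\mathbf 1_{\{y\text{ regular}\}}$ is therefore at most $Cx$.

For $a>0$, the mean number of chains whose endpoint is not regular or has
$\Phi(y)>ax$ is thus at most $C\theta/a+o(1)$. By Corollary~\ref{C.pi}(b),
the endpoint of any other chain satisfies $0<M\pi(y)\le2ax$. We conclude that
\[
\liminf_{n\uparrow\infty}\bP\big(M\pi_{\min}\le2a(\theta/n)^{1/\alpha}\big)
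\ge\frac{\theta}{\theta+C}-\frac{C\theta}a,
\]
with $C$ independent of $a$ and $\theta$. Taking first $\theta$ and then $a$
large gives \eqref{S1}. Taking $a$ to be a large constant and
$\theta=cz^{-\alpha}$ gives the lower bound in \eqref{S2}.

\emph{Step 3: in-degree zero.} Let $\mu=0$, so that $0<q<1$. We prune $G$,
using random labels in the manner of Janson and Luczak \cite{JL}. Give the
heads independent uniform labels in $[0,1]$. Call a vertex \emph{dead} once
it has no unmatched head. As long as a dead vertex has an unmatched tail,
match that tail to the unmatched head of smallest label. When this stops,
match the remaining heads and tails uniformly. The result has the law of $G$.

The living vertices have kept all their tails and at least one head. Given
the pruning, they form a directed configuration model $G'$ which the walk
cannot leave. So $\pi$ is the stationary distribution of $G'$. By
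\eqref{mixT}, the mean time to enter $G'$ is at most $2T$, and the two values
of $\tcov$ differ by at most $2T$.

Apply the Dvoretzky--Kiefer--Wolfowitz inequality to the labels, and to each
order statistic of the labels at the vertices of each type. Whp, uniformly in
$s$, there are $Ms+O(n^{1-c})$ heads with label at most $s$. Likewise, the
vertices all of whose labels are at most $s$ carry $Mf(s)+O(n^{1-c})$ tails.
Pruning stops when these two counts first agree. We have $f(s)>s$ on $[0,q)$
and $f'(q)<1$, so it stops at label $q+O(n^{-c})$. The number of vertices of
type $(i,k)$ in $G'$ is therefore
\[
n\sum_j\rho_{jk}\binom ji(1-q)^iq^{j-i}+O(n^{1-c}),\qquad i\ge1.
\]
Thus whp $G'$ has order $n$ vertices, has smallest in-degree one, and
satisfies \eqref{types} for a new law $\rho'$. It has $(1-q+o(1))M$ edges, so
\[
\hat\rho'_{1k}=\sum_{j\ge1}\hat\rho_{jk}\,j\,q^{j-1}.
\]
Its exponent is therefore the $\alpha$ of \eqref{alpha}. Steps 1 and 2,
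applied to $G'$, finish the proof.\hfill$\square$

\subsection{Proof of Theorem~\ref{T.B}}

Full support was shown in Corollary~\ref{C.pi}(d). Fix $\lambda>0$, and
define $u=u_n(\lambda)$ by $n\psi(u)=\lambda$. By Proposition~\ref{P.B} and
\eqref{ratio},
\begin{equation}\label{un}
u_n(\lambda)\sim\sB^{-1}(\mu^{-1}\log n).
\end{equation}
For the same reason $\psi(au)\le n^{-c}$ for each fixed $a>0$, and
$\psi(au)\le n^{-1-c}$ for each fixed $a>1$, with $c=c(a)$. By
Lemma~\ref{L.av} and Corollary~\ref{C.pi}(c), for fixed $a>1$,
\begin{equation}\label{small}
\bE\Sigma_0(au)\le n^{-c},\qquad\bE\Sigma_1(u/2)\le n^{-c},\qquad
\Sigma(au)\le n^{-c}\ \text{ whp}.
\end{equation}
In particular, whp
\begin{equation}\label{pimin}
uM\pi_{\min}\ge c\log n.
\end{equation}

Replacing $u$ by $(1+O(\delta))u$ changes $\Sigma(u)$ and $\Sigma_0(u)$ only
by a factor $1+o(1)$ and an additive term $o(1)$. Indeed, the summands with
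exponent at most $3\log n$ change by a factor $e^{O(\delta\log n)}$, and the
others are negligible in total. We use this below without further comment.

\emph{Step 1: $\Sigma(u)\to\lambda$ in probability.} By Lemma~\ref{L.av},
$\bE\Sigma_0(u)\to\lambda$.

The exploration from a regular vertex takes at most $K$ steps, since each
step increases the number of active heads. Suppose it treats a head of
generation $h$, whose weight is at most $2^{-h}$. Then it has already treated
every head of each generation $g<h/\log_2\Delta$, and generation $g$ has at
least $2^g$ heads. So $h=O(\log K)$. If $C_0$ is large, all seen vertices
thus lie within distance $\ell$ of the starting vertex.

Consequently, for each regular $y$, at most $D$ regular vertices $y'$ have an
exploration that meets the one from $y$. By
$e^{-uw}e^{-uw'}\le(e^{-2uw}+e^{-2uw'})/2$, such pairs contribute at most
$D\,\bE\Sigma_0(2u)=o(1)$ to $\bE\Sigma_0(u)^2$. By comparison with two
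independent trees, the other pairs contribute at most $\lambda^2+o(1)$. Hence
$\Sigma_0(u)\to\lambda$ in probability. Corollary~\ref{C.pi}(c) and
\eqref{small} now give $\Sigma(u)\le\lambda+o(1)$ in probability.

For the converse bound, Lemma~\ref{L.flow} implies
$\bE[(\Phi(y)-w)^+\mid\cH]\le3\delta w$. Therefore
\begin{align*}
\bE\sum_{y\text{ regular}}\big(e^{-uw(y)}-e^{-u\Phi(y)}\big)^+
&\le\bE\sum_{y\text{ regular}}e^{-uw(y)}\min\{1,3\delta uw(y)\}\\
&\le9\delta\log n\ \bE\Sigma_0(u)+n^{-2}\longrightarrow0.
\end{align*}
Together with Corollary~\ref{C.pi}(b), this gives
$\Sigma(u)\ge\Sigma_0(u)-o(1)$ in probability.

\emph{Step 2: the limit law.} Let $t:=\lfloor Mu\rfloor$. By \eqref{up},
Lemma~\ref{L.cap}(a), \eqref{cycles} and \eqref{pimin}, whp
\begin{equation}\label{Yc}
\max_xP_x(\text{some $y\notin Y$ is missed up to time }t)
\le2|Y^c|\,e^{-uM\pi_{\min}/4}=o(1).
\end{equation}
In the same way, the vertices outside $Y$ contribute $o(1)$ to $\Sigma(u)$.

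Let $R$ be the number of vertices of $Y$ missed up to time $t$. For fixed
$r\ge1$,
\[
E_\pi\binom Rr=\sum_{A\subset Y,\ |A|=r}P_\pi(\tau_A>t).
\]
Call $A$ \emph{separated} if all distances within $A$ exceed $2\ell$. For
such $A$, Lemmas~\ref{L.hit} and~\ref{L.cap}(b) give
\[
P_\pi(\tau_A>t)=(1+o(1))\exp\big(-(1+O(\delta))\,uM\pi(A)\big).
\]
In the expansion of $\Sigma(u)^r$ with $r\ge2$, the tuples having two entries
within distance $2\ell$ contribute at most
$r^2D\,\Sigma(2u)\Sigma(u)^{r-2}$, which tends to zero. This includes tuples
with a repeated entry. By Step 1, the separated sets therefore contribute
$\lambda^r/r!+o(1)$ in probability.

Now let $A$ be non-separated. Choose a maximal separated subset $A'$, a
vertex $y'\in A\setminus A'$, and a vertex $y\in A'$ nearest to $y'$. Then $y$
is within distance $2\ell$ of $y'$, and every other element of $A'$ is at
distance more than $\ell$ from $y'$. So Lemma~\ref{L.cap}(c) applies to
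$A'\cup\{y'\}$, and $P_\pi(\tau_A>t)\le P_\pi(\tau_{A'\cup\{y'\}}>t)$. By
maximality, each $A'$ arises from at most $(rD)^r$ sets $A$. By \eqref{up},
the non-separated sets contribute at most
\[
C\,D^{r+1}\,(1+\Sigma(u))^r\,\big(\Sigma(4u/3)\big),
\]
which tends to zero in probability by \eqref{small}.

We have shown that $E_\pi\binom Rr\to\lambda^r/r!$ in probability for every
$r$. The Bonferroni inequalities and \eqref{Yc} yield
\[
P_\pi\big(\taucov\le Mu_n(\lambda)\big)\longrightarrow e^{-\lambda}
\quad\text{in probability}.
\]
This holds for every $\lambda>0$. Both functions of $t$ in (a) are monotone,
so (a) follows.

\emph{Step 3: parts (b) and (c).} Take $\lambda=1$ and fix $\eta\in(0,1)$. By
(a) and \eqref{un}, $P_\pi(\taucov>(1-\eta)Mu)\to1$ in probability. Hence whp
$\tcov\ge(1-2\eta)Mu$. For $t':=\lceil(1+\eta)Mu\rceil$, we combine
\eqref{up}, Lemma~\ref{L.cap}(b) and \eqref{Yc} to get
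\[
\max_xP_x(\taucov>t')\le2\,\Sigma\big((1+\eta/2)u\big)+o(1),
\]
which tends to zero by \eqref{small}. By \eqref{restart}, whp
$\tcov\le(1+2\eta)Mu$. In view of \eqref{un}, this proves (b).

Finally, $u$ is of order $(\log n)^{1/\beta}$. The lower bound in (c) is
\eqref{pimin}. The upper bound follows from
$ne^{-uM\pi_{\min}}\ge\Sigma(u)\ge1/2$, which holds whp by Step 1.
\hfill$\square$

\end{document}
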